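\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
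\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}

\title{Gaussian Fluctuations for Deformed Wigner Matrices:\\ Four Moments, One Derivative and an Arbitrary Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be the sum of a real symmetric or complex Hermitian Wigner matrix with four moments and an arbitrary real diagonal matrix $V$. We prove that the linear spectral statistics of $W$ are asymptotically Gaussian for every test function with an integrable derivative, and we compute the correction to the mean. The variance converges if the function also has $H^{1/2}$ regularity. This covers compactly supported Lipschitz functions, and we show that for the statistic centered by the free convolution no weaker modulus of continuity suffices. For $V=0$ we prove that an absolutely continuous test function obeys the central limit theorem if and only if its limiting variance is finite, and that this fails for continuous functions. When $V$ has i.i.d.\ entries, we obtain a central limit theorem for all test functions of bounded variation.
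\end{abstract}

\section{Introduction}

The eigenvalues $\lambda_1,\dots,\lambda_N$ of a large random matrix obey a central limit theorem (CLT) that needs no normalization. For a Wigner matrix and a smooth test function $\varphi$, the linear spectral statistic
\[
\Tr\varphi(W)=\sum_{i=1}^N\varphi(\lambda_i)
\]
has Gaussian fluctuations of order one \cite{BY,LP}. The limiting variance is essentially the squared $H^{1/2}$ norm of $\varphi$, and Johansson \cite{Jo} conjectured that its finiteness is the only condition needed. Kopel \cite{Ko} confirmed this for the GUE. For Wigner matrices with four moments, Shcherbina \cite{Sh} proved the CLT in $H^{3/2+\epsilon}$. Sosoe and Wong \cite{SW} reached $H^{1+\epsilon}$ under strong tail assumptions, and $C^{1/2+\epsilon}$ for more special ensembles. Landon and Sosoe \cite{LS2} reached $H^{1/2+\epsilon}$ for entries with smooth sub-Gaussian densities and functions supported in the bulk; see also the preprint \cite{Zh} on Gaussian $\beta$-ensembles.

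This paper concerns the deformed Wigner matrix $W=N^{-1/2}A+V$, where $V$ is real and diagonal. Its spectrum is described by the free convolution $\wh\rho$ of the semicircle law with the spectral distribution of $V$ \cite{Pa,Bi}. Ji and Lee \cite{JL} proved that
\begin{equation}\label{eq:T}
T_N(\varphi):=\Tr\varphi(W)-N\int\varphi\,\dd\wh\rho
\end{equation}
has a Gaussian limit when $\varphi$ is analytic, and that $T_N(\varphi)-\E T_N(\varphi)$ has one when $\varphi\in C^2_c$. They assume that the entries have all moments, and that $\wh\rho$ is supported on one interval with square-root edges. They also treat i.i.d.\ $V$. For deterministic $V$, Dallaporta and F\'evrier \cite{DF} removed the condition on $\wh\rho$ and required only $4+\epsilon$ moments. They need $\varphi\in H^s$ with $s>13/2$ for \eqref{eq:T}, and with $s>3/2$ after subtracting the expectation. Mesoscopic statistics were studied in \cite{LSX}.

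We assume four moments and nothing about $V$, and we prove the following.
\begin{itemize}
\item $T_N(\varphi)$ is asymptotically Gaussian, with an explicit mean, whenever $\varphi'\in L^1$. The variance converges if $\varphi$ also has $H^{1/2}$ regularity (Theorem~\ref{thm:main}). In particular the theorem of \cite{JL}, including the formula for the mean, holds for compactly supported Lipschitz and $H^1$ functions.
\item In this statement, Lipschitz continuity cannot be replaced by any weaker modulus of continuity (Theorem~\ref{thm:sharp}). The fourth moment is also needed \cite{BGM}.
\item For $V=0$, Johansson's criterion is correct for absolutely continuous functions (Corollary~\ref{cor:Joh}). For merely continuous functions it fails when the entries take finitely many values (Theorem~\ref{thm:sharp}).
\item The expected spectral distribution is within $C/N$ of $\wh\rho$ in Kolmogorov distance, and the eigenvalue counting function obeys a CLT in the bulk (Theorem~\ref{thm:BV}). For $V=0$, the first fact was proved in \cite{GT} with $4+\epsilon$ moments, and the second in \cite{BM,LS1} under stronger tail assumptions.
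\item For i.i.d.\ $V$ with an arbitrary law, the CLT holds for all functions of bounded variation (Theorem~\ref{thm:random}).
\end{itemize}
We do not decide whether $T_N(\varphi)-\E T_N(\varphi)$ obeys the CLT for all $\varphi\in C_c^{1/2+\epsilon}$. Our class of test functions neither contains nor is contained in that of \cite{LS2}. Also, \cite{DF} allows complex entries with $\E A_{ij}^2\ne0$ and derivatives that are not integrable at infinity, which we do not consider.

The main difficulty is that $\wh\rho$ may have any number of edges, cusps and small components, while we need estimates down to the eigenvalue spacing without any logarithmic loss. We reveal $W$ one row at a time and follow the \emph{argument} of the characteristic polynomial of the growing minor. At each step the spectral parameter is moved so that the first-order drift cancels. The random part of each increment is bounded, which is why four moments suffice. The errors are summed against a single quantity that counts eigenvalues at the current scale, so no stability analysis of the self-consistent equation is needed.

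Several ingredients have a history. Martingales built from Schur complements are used in \cite{BY,JL,DF}, and a martingale for the logarithm of the determinant in \cite{TV}. Moving the spectral parameter is a discrete form of the method of characteristics \cite{Pa,HL,vSW}. Monotonicity in the imaginary part is used to remove logarithms in \cite{CMS}. Extending a CLT by a variance bound goes back to \cite{Sh}, and Poisson smoothing is used in \cite{SW}.

Section~\ref{sec:results} contains the statements. Section~\ref{sec:strategy} reduces the results for deterministic $V$ to two propositions, which are proved in Section~\ref{sec:props}. Section~\ref{sec:random} treats random $V$, and Section~\ref{sec:sharp} gives the counterexamples. Two lemmas from Section~\ref{sec:props} are proved in the appendices.

\begin{notation}
Except in Sections~\ref{sec:random} and~\ref{sec:sharp}, the constants $C,c$ and those implicit in $O(\cdot)$ depend only on the numbers $w_2,W_4$ below. A subscript $p$ allows dependence on $p$. They never depend on $N$ or $V$. For a random variable, $\|\cdot\|_p$ is the $L^p$ norm and $\sd$ is the standard deviation. For a signed measure, $\|\mu\|$ is the total variation and $\langle f,\mu\rangle=\int f\,\dd\mu$. Logarithms are principal, and $\arg$ takes values in $[-\pi,0]$ on the closed lower half-plane.
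\end{notation}

\section{Definitions, Assumptions and Main Results}\label{sec:results}

\subsection{Definitions}

\begin{assumption}\label{as:A}
The matrix $A$ is $N\times N$ and Hermitian, with $N\ge2$. Its entries $A_{ij}$, $i\le j$, are independent and centered, and
\[
\E A_{ii}^2=w_2,\qquad \E|A_{ij}|^2=1,\qquad \E|A_{ij}|^4=W_4\qquad(i<j).
\]
Either $A$ is real ($\beta=1$), or $\E A_{ij}^2=0$ for $i<j$ ($\beta=2$). The variables $A_{ii}^2$ and $|A_{ij}|^4$, $i<j$, are uniformly integrable over all indices and all $N$.
\end{assumption}

The last condition is automatic if the diagonal entries have one fixed law and the entries above the diagonal have another. Assumption~\ref{as:A} is in force throughout. We set
\[
W=N^{-1/2}A+V,\qquad V=\diag(v_1,\dots,v_N),\qquad \wh\nu=\wh\nu_N=\frac1N\sum_j\delta_{v_j}.
\]
The real numbers $v_j$ may depend on $N$. They are deterministic unless stated otherwise.

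\begin{lemma}[\cite{Pa,Bi}]\label{lem:Biane}
Let $\nu$ be a positive measure on $\R$ of mass at most one, and let $m_\nu(\omega)=\int(v-\omega)^{-1}\dd\nu(v)$. The map $\omega\mapsto\omega-m_\nu(\omega)$ is a conformal bijection from
\[
\Omega_\nu=\Big\{\omega\in\C^+:\int|v-\omega|^{-2}\dd\nu(v)<1\Big\}
\]
onto $\C^+$. Its inverse $\omega_\nu$ extends continuously to $\R$ and has the form $\omega_\nu(z)=z+m_{\rho_\nu}(z)$, where $\rho_\nu$ is an absolutely continuous positive measure with the same mass as $\nu$. If $\nu$ is a probability measure, then $\rho_\nu=\rho_{sc}\boxplus\nu$, and $\omega_\nu(z)$ is weakly continuous in $\nu$ for each $z\in\C^+$.
\end{lemma}

By Cauchy--Schwarz, $|\omega_\nu(z)-z|\le1$. We put $\wh\rho=\rho_{\wh\nu}$, which completes the definition \eqref{eq:T}. With $\omega_\nu(\bar z)=\overline{\omega_\nu(z)}$, define
\begin{equation}\label{eq:I}
I_\nu(z,z')=\int\frac{\dd\nu(v)}{(v-\omega_\nu(z))(v-\omega_\nu(z'))}=1-\frac{z-z'}{\omega_\nu(z)-\omega_\nu(z')}.
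\end{equation}
Then $|I_\nu|<1$. Let $c_1=w_2$, $c_2=W_4-1$, $c_n=2/\beta$ for $n\ge3$, and $\kappa=W_4-1-2/\beta$. For $|t|<1$ put
\[
\Psi(t)=\sum_{n\ge1}\frac{c_n}{n}t^n=\Big(w_2-\frac2\beta\Big)t+\frac\kappa2t^2-\frac2\beta\log(1-t),\qquad B(t)=-\frac{\log(1-t)+\Psi(t)}2.
\]
Since $\re(1-t)>0$, we have $|\im B|\le C$.

\begin{definition}
For a probability measure $\nu$, let $b_\nu(z)=\im B(I_\nu(z,z))$, a bounded harmonic function on $\C^+$. Let $\Gamma_n(z)$ be the function $(v_1,\dots,v_n)\mapsto\prod_{i=1}^n(v_i-\omega_\nu(z))^{-1}$. By Fatou's lemma, its norm in $L^2(\nu^{\otimes n})$ is at most one for all $z\in\C^+\cup\R$. If $\varphi$ is absolutely continuous and $\varphi'\in L^1(\R)$, define
\[
\cM_\nu(\varphi)=\frac1\pi\int\varphi'(x)\,b_\nu(x+\ii0)\,\dd x,\qquad
\cV_\nu(\varphi)=\sum_{n\ge1}\frac{c_n}n\Big\|\frac1\pi\int\varphi'(x)\im\Gamma_n(x)\,\dd x\Big\|^2_{L^2(\nu^{\otimes n})}\in[0,\infty].
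\]
\end{definition}

For resolvents these give the mean $-\partial_zB(I_\nu(z,z))$ and the covariance $\partial_z\partial_{z'}\Psi(I_\nu(z,z'))$ found in \cite{JL}. For $\nu=\delta_0$ they give the classical formula
\begin{equation}\label{eq:Cheb}
\cV_{\delta_0}(\varphi)=\sum_{n\ge1}c_n\,n\,\tau_n(\varphi)^2,\qquad \tau_n(\varphi)=\frac1\pi\int_0^\pi\varphi(2\cos\theta)\cos(n\theta)\,\dd\theta.
\end{equation}

Test functions are real. Functions of bounded variation are taken to be right-continuous, and for them we set
\[
[\varphi]^2=\int_\R\Big|\int e^{\ii tx}\,\dd\varphi(x)\Big|^2\frac{\dd t}{1+|t|}.
\]
This is finite if $\varphi\in H^{1/2}(\R)$. By the Hausdorff--Young inequality, it is also finite if $\varphi'\in L^1\cap L^p$ for some $p>1$.

\begin{definition}
A sequence $X_N$ is \emph{asymptotically Gaussian} if the following holds along every subsequence on which $\sd X_N$ has a limit $\sigma\in[0,\infty]$. If $\sigma<\infty$, then $X_N-\E X_N\Rightarrow\cN(0,\sigma^2)$. If $\sigma=\infty$, then $(X_N-\E X_N)/\sd X_N\Rightarrow\cN(0,1)$.
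\end{definition}

This property is preserved by perturbations whose $L^2$ norm is $o(1+\sd X_N)$.

\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
Let $\varphi$ be absolutely continuous with $\varphi'\in L^1(\R)$.
\begin{enumerate}[(i)]
\item For every sequence of real diagonal matrices $V$, the sequence $T_N(\varphi)$ is asymptotically Gaussian and $\E T_N(\varphi)-\cM_{\wh\nu_N}(\varphi)\to0$.
\item If $\wh\nu_N$ converges weakly to a probability measure $\nu$, then
\[
\E T_N(\varphi)\to\cM_\nu(\varphi)\qquad\text{and}\qquad\liminf_{N\to\infty}\Var T_N(\varphi)\ge\cV_\nu(\varphi).
\]
\item If in addition $[\varphi]<\infty$, then $\Var T_N(\varphi)\to\cV_\nu(\varphi)<\infty$ and
\[
T_N(\varphi)\Rightarrow\cN\big(\cM_\nu(\varphi),\cV_\nu(\varphi)\big).
\]
\end{enumerate}
\end{theorem}

The coupling constant of \cite{JL} is absorbed in $V$. Part (iii) applies to some functions that are not H\"older continuous, such as one that behaves like $1/\log|x|$ near the origin.

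\begin{corollary}\label{cor:Joh}
Let $V=0$ and let $\varphi$ be as in Theorem~\ref{thm:main}. If $\cV_{\delta_0}(\varphi)<\infty$, then $T_N(\varphi)\Rightarrow\cN(\cM_{\delta_0}(\varphi),\cV_{\delta_0}(\varphi))$. Otherwise $\Var T_N(\varphi)\to\infty$ and $T_N(\varphi)/\sd T_N(\varphi)\Rightarrow\cN(0,1)$.
\end{corollary}

\begin{theorem}\label{thm:BV}
\begin{enumerate}[(i)]
\item For all $N$, all $V$ and all $\varphi$ of bounded variation,
\[
|\E T_N(\varphi)|\le C\|\dd\varphi\|,\qquad \Var T_N(\varphi)\le C\|\dd\varphi\|^2+C\min\big\{[\varphi]^2,\ \|\dd\varphi\|^2\log N\big\}.
\]
\item If $\sd T_N(\varphi_N)/\|\dd\varphi_N\|\to\infty$, then $T_N(\varphi_N)/\sd T_N(\varphi_N)\Rightarrow\cN(0,1)$.
\item If $\wh\nu_N\to\nu$ weakly and $\im\omega_\nu(x)>0$, then $\Var T_N(\one_{[x,\infty)})/\log N\to1/(\beta\pi^2)$, so that (ii) applies.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:random}
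Let $v_1,v_2,\dots$ be i.i.d.\ with law $\nu$ and independent of $A$. Let $W=N^{-1/2}A+\vartheta_NV$ with $\vartheta_N>0$, and write $\nu^\vartheta$ for the law of $\vartheta v_1$. For $\varphi$ of bounded variation put
\[
S_N(\varphi)=\frac1{\vartheta_N\sqrt N}\Big(\Tr\varphi(W)-N\int\varphi\,\dd\rho_{\nu^{\vartheta_N}}\Big).
\]
\begin{enumerate}[(i)]
\item If $\vartheta_N\to\vartheta\in(0,\infty)$, then for every $\nu$,
\[
S_N(\varphi)\Rightarrow\cN\big(0,\vartheta^{-2}\Var\Phi(\vartheta v_1)\big),\qquad \Phi(u)=\frac1\pi\int\arg\big(u-\omega_{\nu^\vartheta}(x)\big)\,\dd\varphi(x).
\]
\item Suppose that $\nu$ has compact support, $\vartheta_N\to0$ and $N\vartheta_N^2\to\infty$. If $[\varphi]<\infty$ or $N\vartheta_N^2/\log N\to\infty$, then
\[
S_N(\varphi)\Rightarrow\cN\Big(0,\Var(v_1)\Big(\int\rho_{sc}(x)\,\dd\varphi(x)\Big)^2\Big).
\]
\end{enumerate}
In both cases $\E S_N(\varphi)\to0$.
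\end{theorem}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item Suppose $(\beta,w_2,W_4)\ne(2,1,2)$; this includes every real symmetric ensemble. Let $\varpi$ be concave and increasing on $[0,\infty)$, with $\varpi(0)=0$ and $\varpi(t)/t\to\infty$ as $t\downarrow0$. There is a compactly supported $\nu$ with the following property. Whenever $\wh\nu_N\to\nu$ weakly, there is a compactly supported $\varphi$ with $|\varphi(x)-\varphi(x')|\le\varpi(|x-x'|)$ for which $T_N(\varphi)$ is not tight.
\item Suppose that $V=0$ and that each entry of $A$ takes finitely many values. There is a bounded continuous $\varphi\in H^{1/2}(\R)$ such that $\Tr\varphi(W)-a_N$ is not tight for any constants $a_N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The obstruction in (i) comes from the mean, and the measure $\nu$ does not satisfy the one-interval condition of \cite{JL}. In the excluded case, where the moments match those of the GUE, $B$ vanishes identically. In (ii), the series \eqref{eq:Cheb} is finite, as it is for every function in $H^{1/2}(\R)$ by conformal invariance of the Dirichlet integral.
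\end{remark}

\section{Strategy of the Proof}\label{sec:strategy}

\subsection{Reduction to a harmonic field}

For $z=x+\ii\eta\in\C^+$ define
\begin{gather*}
h(z)=\sum_i\arg(\lambda_i-z)-N\int\arg(t-z)\,\dd\wh\rho(t),\qquad u(z)=\frac1N\Tr(W-z)^{-1}-m_{\wh\rho}(z),\\
K(z)=N\eta\im\omega_{\wh\nu}(z)=N\eta^2+N\int\frac{\eta^2\,\dd\wh\rho(t)}{(t-x)^2+\eta^2}.
\end{gather*}
Roughly, $K(z)$ counts the eigenvalues expected within distance $\eta$ of $x$. It is increasing in $\eta$, and $N\eta^2\le K(z)\le N\eta(1+\eta)$. The function $h$ is the Poisson extension of $-\pi D$, where
\[
D(x)=\#\{i:\lambda_i<x\}-N\wh\rho((-\infty,x)),\qquad\text{and}\qquad T_N(\varphi)=-\int D\,\dd\varphi .
\]
For a finite signed measure $\mu$ supported at a positive distance from $\R$, put
\begin{equation}\label{eq:sigma}
\sigma_\nu(\mu)^2=\sum_{n\ge1}\frac{c_n}n\big\|\langle\im\Gamma_n,\mu\rangle\big\|^2_{L^2(\nu^{\otimes n})}=\frac12\iint\re\big[\Psi(I_\nu(z,\bar z'))-\Psi(I_\nu(z,z'))\big]\dd\mu(z)\,\dd\mu(z').
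\end{equation}

The following two propositions are proved in Section~\ref{sec:props}.

\begin{proposition}[Local law]\label{prop:local}
For every $p\ge2$ and every $z\in\C^+$, we have $\|u(z)\|_p\le C_p/(N\im z)$.
\end{proposition}

\begin{proposition}[Gaussian approximation]\label{prop:gauss}
There are an absolute constant $L_0$ and a function $\varepsilon(L)\le C$, independent of $N$ and $V$ and tending to $0$ as $L\to\infty$, with the following property. If $L\ge L_0$ and $\mu$ is supported in $\{K\ge L\}$, then
\[
\big|\E\langle h,\mu\rangle-\langle b_{\wh\nu},\mu\rangle\big|+\big|\sd\langle h,\mu\rangle-\sigma_{\wh\nu}(\mu)\big|\le\varepsilon(L)\|\mu\|.
\]
If $\mu_N$ is supported in $\{K\ge L_N\}$, with $L_N\to\infty$ and $\sup_N\|\mu_N\|<\infty$, then $\langle h,\mu_N\rangle$ is asymptotically Gaussian.
\end{proposition}

To use them, we lift $\dd\varphi$ from the real line to a curve on which $K$ is of order $L$.

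\begin{lemma}\label{lem:lift}
For $L\ge3L_0$ there is a $1$-Lipschitz function $x\mapsto\eta_x$ with $L/3\le K(x+\ii\eta_x)\le L$. If $\mu_{\varphi,L}$ is the image of $\dd\varphi$ under $x\mapsto x+\ii\eta_x$, then
\begin{equation}\label{eq:lift}
\big\|\pi T_N(\varphi)-\langle h,\mu_{\varphi,L}\rangle\big\|_2\le CL\|\dd\varphi\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_x$ be the least $\eta$ with $\max_{|x'-x|\le\eta}K(x'+\ii\eta)\ge L$. Since $K$ increases along vertical lines, $\eta_x$ is $1$-Lipschitz. For $|x'-x|\le\eta$, the integral formula for $K$ gives $K(x'+\ii\eta)\le3K(x+\ii\eta)$. This yields the two bounds on $K$.

The function $\chi(t)=\pi\one_{t<0}+\arg(t-\ii)+t/(1+t^2)$ satisfies
\[
|\chi(t)|=\int_{|t|}^\infty\frac{2\,\dd s}{(1+s^2)^2}\le\frac\pi{1+t^2}.
\]
Integrating $\chi((t-x)/\eta)$ against $\sum_i\delta_{\lambda_i}-N\wh\rho$ gives, for $z=x+\ii\eta$,
\[
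|\pi D(x)+h(z)+N\eta\re u(z)|\le\pi\big(2K(z)+N\eta|u(z)|\big).
\]
Now \eqref{eq:lift} follows from Proposition~\ref{prop:local} and Minkowski's inequality.
\end{proof}

\subsection{Functions of bounded variation}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
(i) Let $L=3L_0$ and $\mu=\mu_{\varphi,L}$. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:gauss},
\begin{equation}\label{eq:sdBV}
|\E T_N(\varphi)|+|\pi\sd T_N(\varphi)-\sigma_{\wh\nu}(\mu)|\le C\|\dd\varphi\|.
\end{equation}
Write $\omega=\omega_{\wh\nu}(z)$ and $\omega'=\omega_{\wh\nu}(z')$. Replacing $\im\Gamma_n$ by $\Gamma_n$ in \eqref{eq:sigma} and using \eqref{eq:I}, we obtain
\[
\sigma_{\wh\nu}(\mu)^2\le C\sum_n\frac1n\|\langle\Gamma_n,\mu\rangle\|^2=C\iint\log\frac{|\omega-\bar\omega'|}{|z-\bar z'|}\,\dd\mu\,\dd\mu .
\]
Consider the positive definite kernel
\[
Q(z,z')=\log\frac{|z-\bar z'+\ii|}{|z-\bar z'|}=\re\int_0^\infty e^{\ii t(z-\bar z')}\,\frac{1-e^{-t}}t\,\dd t .
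\]
Since $|\omega-z|\le1$ and $|\omega'-z'|\le1$, the integrand above is $Q(z,z')-Q(\omega,\omega')+O(1)$. Hence
\[
\sigma_{\wh\nu}(\mu)^2\le C\|F\|_*^2+C\|\dd\varphi\|^2,\qquad F(t)=\int e^{\ii tz}\dd\mu(z),
\]
where $\|\cdot\|_*$ is the norm of $L^2((0,\infty),(1-e^{-t})\dd t/t)$. As $\eta_x\ge c/N$, we have $\|F\|_*^2\le C\|\dd\varphi\|^2\log N$.

Next let $F_0(t)=\int e^{\ii tx}\dd\varphi(x)$, so that $\|F_0\|_*\le C[\varphi]$. For $z'=x'+\ii\eta_{x'}$, the Lipschitz property gives $\eta_x\le2|x-\bar z'|$. Therefore $Q(x+\ii\eta_x,z')=Q(x,z')+O(1)$. Integrating, we get
\[
\|F\|_*^2\le\re\langle F_0,F\rangle_*+C\|\dd\varphi\|^2,
\]
and so $\|F\|_*\le C([\varphi]+\|\dd\varphi\|)$.

(ii) Normalize $\|\dd\varphi_N\|=1$, and apply Lemma~\ref{lem:lift} and Proposition~\ref{prop:gauss} with $L=(\sd T_N(\varphi_N))^{1/2}$. The mean is bounded by (i).

(iii) For $\varphi=\one_{[x,\infty)}$, the measure $\mu$ in \eqref{eq:sdBV} is the point mass at $z=x+\ii\eta_x$, and
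\begin{equation}\label{eq:count}
\sigma_{\wh\nu}(\mu)^2=\frac1\beta\log\frac{|1-I_{\wh\nu}(z,z)|}{1-I_{\wh\nu}(z,\bar z)}+O(1).
\end{equation}
We have $\eta_x\to0$, so $\im\omega_{\wh\nu}(z)\to\im\omega_\nu(x)>0$ by Lemma~\ref{lem:Holder} below. Thus $\eta_x$ and $1-I_{\wh\nu}(z,\bar z)=\eta_x/\im\omega_{\wh\nu}(z)$ are of order $1/N$. By \eqref{eq:stab} below, the numerator in \eqref{eq:count} is of order one.
\end{proof}

\subsection{Absolutely continuous functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi_\epsilon$ be the convolution of $\varphi$ with the Poisson kernel at height $\epsilon$. Let $\mu^\epsilon$ be the measure $\varphi'(x)\dd x$ placed on $\R+\ii\epsilon$. The functions $h$, $b_\nu$ and $\im\Gamma_n$ are bounded and harmonic, the last with values in $L^2(\nu^{\otimes n})$. Hence
\begin{equation}\label{eq:Poisson}
\pi T_N(\varphi_\epsilon)=\langle h,\mu^\epsilon\rangle,\qquad \pi\cM_\nu(\varphi_\epsilon)=\langle b_\nu,\mu^\epsilon\rangle,\qquad \pi\tau_n^\nu(\varphi_\epsilon)=\langle\im\Gamma_n,\mu^\epsilon\rangle,
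\end{equation}
where $\tau_n^\nu(\varphi)=\pi^{-1}\int\varphi'\im\Gamma_n\,\dd x$. For fixed $\epsilon$, dominated convergence shows that $\cM_\nu(\varphi_\epsilon)$, $\|\tau^\nu_n(\varphi_\epsilon)\|$ and $\cV_\nu(\varphi_\epsilon)$ are weakly continuous in $\nu$. Here we use that $|I_\nu|\le1/(1+\epsilon)$ at height $\epsilon$. Moreover, $\alpha(\epsilon):=\|\varphi'-\varphi_\epsilon'\|_{L^1}$ tends to $0$ with $\epsilon$, and uniformly in $\nu$,
\begin{equation}\label{eq:approx}
|\cM_\nu(\varphi-\varphi_\epsilon)|+\|\tau_n^\nu(\varphi-\varphi_\epsilon)\|\le C\alpha(\epsilon).
\end{equation}

(i) Take $\epsilon_N=N^{-1/4}$. Choose $L_N\to\infty$ so slowly that $L_N\alpha(\epsilon_N)\to0$ and $L_N\le\sqrt N$. The measure
\[
\mu_N=\mu^{\epsilon_N}+\mu_{\varphi-\varphi_{\epsilon_N},L_N}
\]
is supported in $\{K\ge L_N/3\}$, and its second summand has total variation $\alpha(\epsilon_N)\to0$. By \eqref{eq:lift} and \eqref{eq:Poisson}, $\pi T_N(\varphi)-\langle h,\mu_N\rangle\to0$ in $L^2$. Proposition~\ref{prop:gauss} and \eqref{eq:approx} give (i), and also
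\[
\pi\sd T_N(\varphi)-\sigma_{\wh\nu}(\mu_N)\to0.
\]

(ii) By \eqref{eq:approx}, $\cM_\nu(\varphi)$ and $\|\tau_n^\nu(\varphi)\|$ are uniform limits of weakly continuous functions of $\nu$. This gives the convergence of the mean. It also shows that the $n$-th term of the series for $\sigma_{\wh\nu}(\mu_N)^2$ converges to $\pi^2c_n\|\tau_n^\nu(\varphi)\|^2/n$. Fatou's lemma gives the bound on the variance.

(iii) For fixed $\epsilon$, Proposition~\ref{prop:gauss} and \eqref{eq:Poisson} give $\Var T_N(\varphi_\epsilon)\to\cV_\nu(\varphi_\epsilon)<\infty$. By (ii) and Theorem~\ref{thm:BV}(i),
\[
\cV_\nu(\varphi-\varphi_\epsilon)\le\sup_N\Var T_N(\varphi-\varphi_\epsilon)\le C\big(\alpha(\epsilon)^2+[\varphi-\varphi_\epsilon]^2\big).
\]
The right side tends to $0$ with $\epsilon$. Since $\sd T_N$ and $\cV_\nu^{1/2}$ are seminorms, $\Var T_N(\varphi)\to\cV_\nu(\varphi)<\infty$. Convergence in law follows from (i).
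\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Joh}]
The case of infinite variance follows from Theorem~\ref{thm:main}(i) and (ii). Suppose $\cV_{\delta_0}(\varphi)<\infty$. The classical identity
\[
\sum_nn\tau_n(\varphi)^2=\frac1{4\pi^2}\int_{-2}^2\int_{-2}^2\Big(\frac{\varphi(x)-\varphi(y)}{x-y}\Big)^2\frac{4-xy}{\sqrt{4-x^2}\sqrt{4-y^2}}\,\dd x\,\dd y
\]
shows that $\varphi\in H^{1/2}(-2,2)$, since the last fraction is at least one. Reflecting at $\pm2$ and cutting off gives $\wt\varphi\in H^{1/2}(\R)$ with $\wt\varphi'\in L^1$ and $\wt\varphi=\varphi$ on $[-2,2]$. Theorem~\ref{thm:main}(iii) applies to $\wt\varphi$. It suffices to show that $\Var T_N(\psi)\to0$ for $\psi=\varphi-\wt\varphi$.

Write $m_{sc}(z)=-re^{-\ii\theta}$, so that $\re z=(r+r^{-1})\cos\theta$. If $|\re z|\ge2$, then $|\sin\theta|\le(1-r^2)/(1+r^2)$, and therefore $|1-m_{sc}^2|\le\sqrt2(1-r^2)$. By \eqref{eq:sdBV} and \eqref{eq:count}, $\sd D(x)\le C$ for $|x|\ge2$. Thus $\sd T_N(\psi)\le C\|\psi'\|_{L^1}$ whenever $\psi'$ vanishes on $[-2,2]$. By density we may assume that $\psi'$ is also bounded. Then Theorem~\ref{thm:main}(iii) gives $\Var T_N(\psi)\to\cV_{\delta_0}(\psi)=0$.
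\end{proof}

\subsection{Preliminary results}

\begin{lemma}\label{lem:Herglotz}
Let $F$ be holomorphic on $\C^+$ with $\im F\ge0$, and let $z=x+\ii\eta\in\C^+$.
\begin{enumerate}[(i)]
\item If $|z'-z|\le t\eta$ with $t\le1/2$, then $|F(z')-F(z)|\le2t\im F(z)$.
\item If $z'=x+\ii\eta'$ with $\eta'\ge\eta$, then $\eta|F(z)-F(z')|\le\eta'\im F(z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Nevanlinna representation provides $a\ge0$ and a positive measure $\mu$ such that
\[
\frac{F(z)-F(z')}{z-z'}=a+\int\frac{\dd\mu(s)}{(s-z)(s-z')},\qquad \frac{\im F(z)}\eta=a+\int\frac{\dd\mu(s)}{|s-z|^2}.
\]
Use $|s-z'|\ge|s-z|/2$ for (i), and $|s-z|\ge(\eta/\eta')|s-z'|$ for (ii).
\end{proof}

\begin{lemma}[cf.\ \cite{Bi}]\label{lem:Holder}
If probability measures $\nu_N$ converge weakly to $\nu$ and $z_N\to z$ in $\C^+\cup\R$, then $\omega_{\nu_N}(z_N)\to\omega_\nu(z)$.
\end{lemma}

\begin{proof}
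Let $\eta=\im z>0$, $g=(v-\omega_\nu(z))^{-1}$ and $a=\int\im g\,\dd\nu=\im\omega_\nu(z)-\eta$. Then
\begin{equation}\label{eq:stab}
\re(1-I_\nu(z,z))=1-\int|g|^2\dd\nu+2\int(\im g)^2\dd\nu\ge\frac\eta{\eta+a}+2a^2\ge\tfrac12\min(1,\eta^{2/3}).
\end{equation}
Since $\omega_\nu'=1/(1-I_\nu(z,z))$, the functions $\omega_\nu$ are equicontinuous on $\C^+\cup\R$, uniformly in $\nu$. Combine this with Lemma~\ref{lem:Biane}.
\end{proof}

We also use three standard facts. First, deleting a row and the corresponding column of a Hermitian matrix changes the trace of its resolvent by at most $1/\im z$; we call this the \emph{interlacing bound}. Second, a real martingale $M$ with $M_0=0$ and predictable quadratic variation $\langle M\rangle$ satisfies
\begin{equation}\label{eq:Burk}
\big\|\max_k|M_k|\big\|_p\le C_p\big\|\langle M\rangle^{1/2}\big\|_p+C_p\big\|\max_k|M_k-M_{k-1}|\big\|_p,\qquad p\ge2,
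\end{equation}
by \cite[Theorem 2.11]{HH}. Third, a martingale array converges in law to $\cN(0,\sigma^2)$ if it satisfies the Lindeberg condition and its predictable quadratic variation converges in probability to $\sigma^2$ \cite[Theorem 35.12]{Bil}.

\section{Proof of Propositions \ref{prop:local} and \ref{prop:gauss}}\label{sec:props}

\subsection{Martingale decomposition}

Let $W^{[k]}$ be the upper left $k\times k$ block of $W$, and let $\E_k$ be the conditional expectation given $W^{[k]}$. Apply Lemma~\ref{lem:Biane} to the measure $N^{-1}\sum_{j\le k}\delta_{v_j}$. Denote the resulting domain and map by $\Omega_k$ and $\omega_k$, and put $\fm_k(z)=\omega_k(z)-z$. Note that $\C^+=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_N$. Define
\[
u_k(z)=\frac1N\Tr(W^{[k]}-z)^{-1}-\fm_k(z),\qquad e_k(z)=\frac1N\Tr(W^{[k-1]}-z)^{-1}-\fm_k(z).
\]

We keep a point $\omega\in\Omega_n$ fixed and let the spectral parameter move. With $y=\im\omega$ and $k\le n$, put
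\[
g_k=\frac1{v_k-\omega},\qquad m_k=\frac1N\sum_{j\le k}g_j,\qquad z_k=\omega-m_k,\qquad\eta_k=\im z_k,
\]
\[
d_k=\frac{|g_k|^2}N,\qquad s_k=\frac{\eta_k}y=1-\sum_{j\le k}d_j,\qquad q_k=\frac{d_k}{s_k},\qquad K_k=Ny\eta_k .
\]
Thus $\omega_k(z_k)=\omega$ and $\fm_k(z_k)=m_k$. The basic relation is
\begin{equation}\label{eq:clock}
q_kK_k=K_{k-1}-K_k=y^2|g_k|^2\le1.
\end{equation}
Comparison with an integral gives, for $a>0$ and $K_n\ge1$,
\begin{equation}\label{eq:sum}
\sum_{k\le n}q_kK_k^{-a}\le C_aK_n^{-a}.
\end{equation}
The process that we follow is
\[
h_k(\omega)=\im\Big[\Tr\log(W^{[k]}-z_k)-\sum_{j\le k}\log(v_j-\omega)-\frac N2m_k^2\Big].
\]
As a function of $z_k$, the bracket has derivative $-Nu_k(z_k)$ and vanishes at $\ii\infty$. Hence $h_k$ is harmonic on $\Omega_k$, and
\begin{equation}\label{eq:grad}
h_0=0,\qquad h_N\circ\omega_N=h,\qquad|\nabla(h_k\circ\omega_k)|=N|u_k|.
\end{equation}
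With $R_k=(W^{[k-1]}-z_k)^{-1}$ and $a_k=(A_{jk})_{j<k}$, its main increments are given by the martingale differences
\[
\xi_k=g_k\Big(\frac1Na_k^*R_ka_k-\frac1N\Tr R_k-\frac{A_{kk}}{\sqrt N}\Big).
\]

Fix the small constant $\gamma=10^{-24}$. Errors are measured by
\[
\Lambda_k=\frac1y\sup_{|z-z_k|\le\gamma\eta_k}|e_k(z)|,\qquad U_k=\frac{s_k}N\sum_{j<k}|(R_k)_{jj}-g_j|^2,\qquad\Theta_k=K_k\Lambda_k^2+U_k+K_k^{-1/4}.
\]
These are functions of $W^{[k-1]}$. Let $\varrho(K)$ be the supremum of $\E[Y^2;|Y|>K^{1/12}]$ over all $Y$ of the form $A_{ii}$ or $|A_{ij}|^2-1$ with $i<j$. It is nonincreasing, at most $C$, and tends to $0$. Put
\[
\cR_l=\sum_{k\le l}q_k\Theta_k,\qquad\cS_l=\cR_l+\cR_l^{1/2}+\varrho(K_l).
\]
Quantities attached to a second point $\omega'$ are primed, and $I_l(\omega,\omega')=N^{-1}\sum_{j\le l}g_jg_j'$. If $\omega'$ lies in the lower half-plane, then $g'$, $m'$, $z'$, $R'$ and $\xi'$ are given by the same formulas, and the nonnegative quantities are those of $\bar\omega'$. Finally, let $\phi(t)=t^3/(1+t)$. This function is convex, and $\phi(t)\le\min(t^2,t^3)\le2\phi(t)$.

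\begin{lemma}\label{lem:expand}
Suppose $K_n,K_n'\ge2$. Almost surely, the following hold for all $l\le n$.
\begin{enumerate}[(i)]
\item $\sum_{k\le l}\E_{k-1}\phi(|\xi_k|)\le C\cS_l$.
\item $\sum_{k\le l}\E_{k-1}[\xi_k\xi_k']=\Psi(I_l(\omega,\omega'))+O(\cS_l+\cS_l')$, for $\omega'$ in either half-plane.
\item There is a real martingale $M$ with $M_0=0$, $\langle M\rangle_l\le C\cS_l$ and $|M_k-M_{k-1}-\im\xi_k|\le2\pi$, such that
\[
h_l(\omega)=\im B(I_l(\omega,\omega))-\sum_{k\le l}\im\xi_k+M_l+O(\cS_l).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:diag}
If $K_k\ge6^4$, then $U_k\le2(1+\Lambda_k)$ and $\big\|U_k\one\{\Lambda_k\le K_k^{-1/4}\}\big\|_p\le CK_k^{-1/(4p)}$ for all $p\ge1$.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\subsection{The local law}

We prove Proposition~\ref{prop:local} for all minors, in the form
\begin{equation}\label{eq:minorlaw}
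\|u_n(z)\|_p\le C_p/(N\im z),\qquad 0\le n\le N,\quad z\in\C^+.
\end{equation}
In Steps 1--4, fix $\omega\in\Omega_n$ with $K_n\ge L_0$, where $L_0\ge1/\gamma$ is a sufficiently large absolute constant.

\medskip\noindent\emph{Step 1: a tube around the path $(z_k)$.}
For $k\le n$ and $t<1/4$, let $D_k(t)$ be the image under $\omega_k$ of the disc $|z-z_k|\le t\eta_k$. Let $\omega'\in D_k(t)$. Lemma~\ref{lem:Herglotz}(i), applied to $\omega_k$ and to $(v_j-\omega_k(\cdot))^{-1}$, gives $|\omega'-\omega|\le2ty$ and $|g_j'-g_j|\le2t\im g_j$. Summing over the indices $j$ between $k$ and $l$ gives $|z_l'-z_l|\le t\eta_k+2t|\eta_k-\eta_l|$. Hence
\begin{equation}\label{eq:tube}
D_k(t)\subset D_l(4t)\qquad\text{whenever }k,l\le n,\ \eta_k\le2\eta_l\text{ and }t<1/16.
\end{equation}

\medskip\noindent\emph{Step 2: stopping.}
Let $\tau$ be the first $k\in\{1,\dots,n\}$ with $\Lambda_k>K_k^{-2/3}$, and let $\tau=n+1$ if there is none. The event $\{\tau>k\}$ depends only on $W^{[k-1]}$, so $\tau-1$ is a stopping time.

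Let $k<\tau$. Lemma~\ref{lem:Herglotz}(i), applied to the two terms of $e_k$, gives $|e_k|\le4y$ on the disc $|z-z_k|\le\eta_k/2$. Apply Hadamard's three-circles theorem with radii $\gamma\eta_k$, $200\gamma\eta_k$ and $\eta_k/2$. Since $\log200\le\frac1{10}\log\frac1{2\gamma}$, we obtain
\[
|e_k(z)|\le4yK_k^{-3/5}\qquad\text{for }|z-z_k|\le200\gamma\eta_k.
\]
Now let $r\le n$ and $\omega'\in D_r(32\gamma)$. By \eqref{eq:tube}, $\omega'\in D_k(128\gamma)$ for all $k\le r$. Therefore $K_k/2\le K_k'\le2K_k$, and $\Lambda_k'\le8K_k^{-3/5}$ if $k<\tau$. Lemma~\ref{lem:diag} then gives $\|\Theta_k'\one_{k<\tau}\|_p\le C(K_k')^{-a}$ with $a=a(p)>0$. By \eqref{eq:sum},
\begin{equation}\label{eq:stopped}
\|\cS'_{r\wedge(\tau-1)}\|_p\le C_p .
\end{equation}
This holds in particular for $\omega'=\omega$.

\medskip\noindent\emph{Step 3: oscillation of $h_l$.}
Let $\omega'\in D_r(32\gamma)$ and $l\le r$. By Lemma~\ref{lem:expand}(iii) and $|\im B|\le C$,
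\[
h_l(\omega')-h_l(\omega)=\wt M_l+O(1+\cS_l+\cS_l'),\qquad \wt M_l=M_l'-M_l-\sum_{k\le l}\im(\xi_k'-\xi_k).
\]
The increments of $\wt M$ are at most $4\pi$. Since $1-I_l(\omega,\bar\omega)=s_l$, Lemma~\ref{lem:expand}(ii) gives
\[
\sum_{k\le l}\E_{k-1}|\xi_k'-\xi_k|^2=\frac2\beta\log\frac{|1-I_l(\omega',\bar\omega)|^2}{s_ls_l'}+O(1+\cS_l+\cS_l').
\]
Here $|1-I_l(\omega',\bar\omega)|=|z_l'-\bar z_l|/|\omega'-\bar\omega|\le3s_l$ and $s_l'\ge s_l/2$. Hence $\langle\wt M\rangle_l\le C(1+\cS_l+\cS_l')$. By \eqref{eq:Burk} and \eqref{eq:stopped}, the $L^p$ norm of $\max_{l\le r\wedge(\tau-1)}|h_l(\omega')-h_l(\omega)|$ is at most $C_p$.

Apply Poisson's formula to $h_l\circ\omega_r$ on the circle $|z-z_r|=32\gamma\eta_r$, and then Minkowski's inequality. This gives
\[
\|Y_r\|_p\le C_p,\qquad Y_r:=\max_{l\le r\wedge(\tau-1)}\ \sup_{\omega'\in D_r(16\gamma)}|h_l(\omega')-h_l(\omega)|.
\]
Suppose $l\le r\wedge(\tau-1)$ and $K_l\le2K_r$. Then $D_l(4\gamma)\subset D_r(16\gamma)$ by \eqref{eq:tube}. The gradient estimate for harmonic functions and \eqref{eq:grad} yield
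\begin{equation}\label{eq:ubound}
N\eta_l|u_l(z)|\le CY_r\qquad\text{for }|z-z_l|\le2\gamma\eta_l.
\end{equation}

\medskip\noindent\emph{Step 4: stopping is unlikely.}
We first note that
\begin{equation}\label{eq:mstep}
|\fm_k(z)-\fm_{k-1}(z)|\le\frac2{N\im z}\qquad\text{if }N\im z\,\im\omega_k(z)\ge2.
\end{equation}
Indeed, put $g=(v_k-\omega_k(z))^{-1}$. Then $\omega_k(z)=\omega_{k-1}(z+g/N)$, with $\im g>0$ and $|g|\le1/\im\omega_k(z)$. So \eqref{eq:mstep} follows from Lemma~\ref{lem:Herglotz}(i) for $\omega_{k-1}$ at the point $z+g/N$.

For $j\ge0$, consider the set of $l\in\{0,\dots,n\}$ with $2^jK_n\le K_l<2^{j+1}K_n$. If it is nonempty, let $r_j$ be its largest element. Suppose that $\tau\le n$ and that $l=\tau-1$ lies in this set. We have $|z_\tau-z_l|\le\eta_\tau/K_\tau\le\gamma\eta_\tau$. So the disc defining $\Lambda_\tau$ lies in the disc in \eqref{eq:ubound}. Since $e_\tau=u_l+\fm_l-\fm_\tau$, the bounds \eqref{eq:ubound} and \eqref{eq:mstep} give
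\[
(2^{j-1}K_n)^{1/3}\le K_\tau^{1/3}<K_\tau\Lambda_\tau\le C(1+Y_{r_j}).
\]
By Markov's inequality and a sum over $j$, $\PP(\tau\le n)\le C_pK_n^{-p/3}$. On $\{\tau>n\}$, apply \eqref{eq:ubound} with $l=r=n$. We conclude that
\begin{equation}\label{eq:tail}
\PP\big(N\eta_n|u_n(z_n)|>t\big)\le C_pt^{-p/3}\qquad\text{for }L_0\le t\le K_n.
\end{equation}

\medskip\noindent\emph{Step 5: all scales.}
Let $z=x+\ii\eta\in\C^+$ and $t\ge L_0$. If $N\eta\im\omega_n(z)\ge t$, then \eqref{eq:tail} applies at $z$. Otherwise choose $z'=x+\ii\eta'$ with $\eta'>\eta$ and $N\eta'\im\omega_n(z')=t$. Lemma~\ref{lem:Herglotz}(ii), applied to the two terms of $u_n$, gives
\[
N\eta|u_n(z)|\le2N\eta'|u_n(z')|+2t,
\]
and \eqref{eq:tail} applies at $z'$. In both cases $\PP(N\eta|u_n(z)|>4t)\le C_pt^{-p/3}$. Since $p$ is arbitrary, this proves \eqref{eq:minorlaw}. \qed

\subsection{The Gaussian approximation}

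Let $\omega=\omega_N(z)$ with $K(z)=K_N\ge L\ge L_0$. By \eqref{eq:minorlaw} and the interlacing bound, $\|e_k(\zeta)\|_p\le C_p/(N\im\zeta)$ for all $\zeta\in\C^+$. Cauchy's formula on the circle $|\zeta-z_k|=\eta_k/2$ then gives $\|\Lambda_k\|_p\le C_p/K_k$. On the event $\{\Lambda_k>K_k^{-1/4}\}$ we have $U_k\le4K_k^{1/4}\Lambda_k$. Together with Lemma~\ref{lem:diag}, this gives $\|\Theta_k\|_2\le CK_k^{-1/8}$. By \eqref{eq:sum},
\[
\|\cS_N\|_2\le\varepsilon_0(L):=C\big(L^{-1/16}+\varrho(L)\big).
\]

Let $\|\mu\|\le1$ and put $X_k=\int\im\xi_k(\omega_N(z))\,\dd\mu(z)$. These are martingale differences. Integrate the three parts of Lemma~\ref{lem:expand} against $\mu$, using $\im\xi\im\xi'=\frac12\re(\xi\bar\xi'-\xi\xi')$ and the convexity of $\phi$. We obtain
\begin{gather*}
\Big\|\langle h,\mu\rangle-\langle b_{\wh\nu},\mu\rangle+\sum_kX_k\Big\|_2\le C\varepsilon_0(L)^{1/2},\\
\E\Big|\sum_k\E_{k-1}X_k^2-\sigma_{\wh\nu}(\mu)^2\Big|+\sum_k\E\phi(|X_k|)\le C\varepsilon_0(L).
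\end{gather*}
This proves the first assertion of Proposition~\ref{prop:gauss}, with $\varepsilon=C\varepsilon_0^{1/2}$. When $L\to\infty$, the bound on $\sum_k\E\phi(|X_k|)$ implies the Lindeberg condition for $X_k/\max(1,\sigma_{\wh\nu}(\mu))$. The martingale CLT along subsequences gives the second assertion. \qed

\section{Proof of Theorem \ref{thm:random}}\label{sec:random}

Let $\wh\nu$ be the empirical law of $v_1,\dots,v_N$. For $t\in[0,1]$ put $\nu_t=(1-t)\nu^{\vartheta_N}+t\wh\nu^{\vartheta_N}$, and abbreviate $\omega_t=\omega_{\nu_t}$. Apply Theorem~\ref{thm:BV}(i) conditionally on $V$. In both cases of the theorem,
\[
S_N(\varphi)-\frac{\sqrt N}{\vartheta_N}\int\varphi\,\dd(\rho_{\nu_1}-\rho_{\nu_0})\to0\qquad\text{in }L^2.
\]

For $z\in\C^+$ we have
\[
\int\arg(s-z)\,\dd\rho_{\nu_t}(s)=\int\arg(v-\omega_t(z))\,\dd\nu_t(v)+\frac12\im(\omega_t(z)-z)^2,
\]
since the two sides have the same gradient in $z$ and the same limit at $\ii\infty$. The point $\omega_t(z)$ is smooth in $t$ by the implicit function theorem. The right side is stationary in $\omega$ at this point, because $\omega-z=m_{\nu_t}(\omega)$. Its derivative in $t$ is therefore $\int\arg(v-\omega_t(z))\,\dd(\nu_1-\nu_0)(v)$.

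Integrate over $t$ and let $z\to x\in\R$. The bound $\int|v-\omega_t(x)|^{-2}\dd\nu_t\le1$ shows that, for $0<t<1$, the point $\omega_t(x)$ is not an atom of $\nu_0$ or of $\nu_1$. So we may pass to the limit under the integral. Integrating against $\dd\varphi(x)$ gives the exact formula
\begin{equation}\label{eq:exact}
\int\varphi\,\dd(\rho_{\nu_1}-\rho_{\nu_0})=\int\Phi_N(\vartheta_Nv)\,\dd(\wh\nu-\nu)(v),\qquad\Phi_N(u)=\frac1\pi\int_0^1\!\!\int\arg(u-\omega_t(x))\,\dd\varphi(x)\,\dd t.
\end{equation}

(i) The function $u\mapsto\arg(u-\omega)$ is monotone. So $\Phi_N(\vartheta_N\cdot)$ has supremum norm and total variation at most $\|\dd\varphi\|$. Almost surely, $\nu_t\to\nu^\vartheta$ weakly for every $t$. By Lemma~\ref{lem:Holder} and bounded convergence, $\Phi_N(\vartheta_N\cdot)\to\Phi(\vartheta\cdot)$ in $L^2(\nu)$ almost surely.

The functions with given bounds on the supremum norm and the total variation form a Donsker class for every $\nu$ \cite[Example 19.11]{vdV}. If random elements $f_N$ of a Donsker class converge in probability in $L^2(\nu)$ to a fixed $f$, then $\sqrt N\int(f_N-f)\,\dd(\wh\nu-\nu)\to0$ in probability \cite[Lemma 19.24]{vdV}. We may thus replace $\Phi_N(\vartheta_Nv)$ by $\Phi(\vartheta v)$ in \eqref{eq:exact}, and the classical CLT finishes the proof.

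(ii) Let $J$ be a compact interval containing the support of $\nu$. Now $\nu_t$ is supported in $\vartheta_NJ$, so $|\omega_t(x)|\ge1-o(1)$ uniformly. By Lemma~\ref{lem:Holder}, $-1/\omega_t(x)\to m_{sc}(x)$. Hence, boundedly and uniformly for $v\in J$,
\[
\frac{\dd}{\dd v}\frac{\Phi_N(\vartheta_Nv)}{\vartheta_N}=\frac1\pi\int_0^1\!\!\int\im\frac1{\vartheta_Nv-\omega_t(x)}\,\dd\varphi(x)\,\dd t\longrightarrow\int\rho_{sc}\,\dd\varphi .
\]
Let $\Delta_N$ be the Kolmogorov distance between $\wh\nu$ and $\nu$, so that $\|\sqrt N\Delta_N\|_2\le C$. Integration by parts shows that $\sqrt N/\vartheta_N$ times \eqref{eq:exact} equals
\[
\Big(\int\rho_{sc}\,\dd\varphi\Big)\sqrt N\int v\,\dd(\wh\nu-\nu)+o(1)\sqrt N\Delta_N .
\]
The classical CLT applies again.

In both cases $\sqrt N/\vartheta_N$ times \eqref{eq:exact} is $O(\sqrt N\Delta_N)$. So $S_N(\varphi)$ is bounded in $L^2$, and its mean converges to $0$. \qed

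\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We use the following form of the uniform boundedness principle. Let $Y_N$ be bounded linear maps from a Banach space $\mathcal X$ to bounded random variables. If $(Y_N(\varphi))_N$ is tight for every $\varphi\in\mathcal X$, then for some $C$,
\begin{equation}\label{eq:Baire}
\PP\big(|Y_N(\varphi)|>C\|\varphi\|_{\mathcal X}\big)\le1/8\qquad\text{for all }N\text{ and }\varphi.
\end{equation}
Indeed, the closed sets $\{\varphi:\sup_N\PP(|Y_N(\varphi)|>m)\le1/16\}$, $m\in\mathbb N$, cover $\mathcal X$. By Baire's theorem one of them contains a ball, and \eqref{eq:Baire} follows by taking differences.

\subsection{No weaker modulus of continuity suffices}

Choose integers $n_r\ge64^r$ so large that $\epsilon_r=(\log n_r)/n_r$ satisfies $4^r\epsilon_r/\varpi(\epsilon_r)\to0$. Let $\cL_r=n_r^{-1}\mathbb Z\cap[4^{-r},2\cdot4^{-r}]$ and
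\[
\nu=\frac1{10}\sum_{r\ge1}n_r^{-2}\sum_{a\in\cL_r}\delta_a+p\,\delta_E .
\]
Here $p\in(0,1)$ makes the mass one, and $E\ge10$ is chosen below.

Let $\cL_r^\circ=\cL_r\cap[\frac544^{-r},\frac744^{-r}]$. For $a\in\cL_r^\circ$ put $\omega_a=a+\ii/n_r$. If $r'\ne r$, then $\cL_{r'}$ has mass at most $4^{-r'}/(5n_{r'})$, and its distance from $\omega_a$ is at least $4^{-r'}/2$. Therefore
\[
\int\frac{\dd\nu(v)}{|v-\omega_a|^2}\le\frac1{10}\sum_{l\in\mathbb Z}\frac1{l^2+1}+\frac45\sum_{r'\ge1}16^{-r'}+\frac1{81}<\frac12 .
\]
So $\omega_a\in\Omega_\nu$. By \eqref{eq:I}, the points $z_a=\omega_a-m_\nu(\omega_a)$ satisfy
\begin{equation}\label{eq:sep}
\im z_a\ge\frac1{2n_r},\qquad|z_a-z_{a'}|\ge\frac{|a-a'|}2\qquad(a,a'\in\cL_r^\circ).
\end{equation}
The same bounds on masses and distances, with dominated convergence, show that as $r\to\infty$, uniformly in $a\in\cL_r^\circ$,
\[
m_\nu'(\omega_a)\to J_*:=J_0+\frac p{E^2},\qquad\frac{m_\nu''(\omega_a)}{n_r}\to\frac15\sum_{l\in\mathbb Z}\frac1{(l-\ii)^3}=-\frac{\ii\pi^3\cosh\pi}{5\sinh^3\pi}\ne0 .
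\]
The number $J_0$ does not depend on $E$, and $|J_*|\le1/2$. By hypothesis, $B'(t)=\frac12\sum_n(1-c_n)t^{n-1}$ is a nonzero rational function. We may therefore choose $E$ with $B'(J_*)\ne0$.

Extend $\cM_\nu$ linearly to complex functions. The Poisson representation of $b_\nu$ gives
\[
\cM_\nu\Big(\frac1{\cdot-z_a}\Big)=-\frac{\dd}{\dd z}B(I_\nu(z,z))\Big|_{z=z_a}=-\frac{B'(m_\nu'(\omega_a))\,m_\nu''(\omega_a)}{1-m_\nu'(\omega_a)}.
\]
For large $r$, this has modulus at least $cn_r$. Since $\#\cL_r^\circ\ge c4^{-r}n_r$, we can choose $\alpha_a\in\C$ with $|\alpha_a|=1$ such that
\[
f_r(x)=\frac{4^r}{n_r^2}\sum_{a\in\cL_r^\circ}\re\frac{\alpha_a}{x-z_a}\qquad\text{satisfies}\qquad\cM_\nu(f_r)\ge c_0>0 .
\]
By \eqref{eq:sep}, $\|f_r'\|_\infty\le C4^r$ and $\|f_r\|_\infty\le C4^r\epsilon_r$.

Let $\chi$ be smooth, equal to $1$ on $[-3,E+3]$ and supported in $[-4,E+4]$. The support of $\rho_\nu$ lies in $[-2,E+2]$. Outside this interval $I_\nu(x,x)\in(0,1)$, so $b_\nu(x+\ii0)=0$. Thus $\cM_\nu(\chi f_r)\ge c_0$, and Theorem~\ref{thm:main}(iii) gives
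\[
\liminf_{N\to\infty}\PP\big(T_N(\chi f_r)>c_0/2\big)\ge1/2 .
\]
Let $\mathcal X$ be the space of functions supported in $[-4,E+4]$ for which the norm
\[
\|\varphi\|_{\mathcal X}=\sup_{x\ne x'}\frac{|\varphi(x)-\varphi(x')|}{\varpi(|x-x'|)}
\]
is finite. Since $\varpi$ is concave and increasing, $\|\chi f_r\|_{\mathcal X}\le C4^r\epsilon_r/\varpi(\epsilon_r)\to0$. So \eqref{eq:Baire} fails for $Y_N=T_N$, and $T_N(\varphi)$ is not tight for some $\varphi$ in the unit ball of $\mathcal X$. \qed

\subsection{Finite variance alone does not suffice}

Let $\mathcal X$ be the space of bounded continuous functions in $H^{1/2}(\R)$, with norm $\|\varphi\|_\infty+\|\varphi\|_{H^{1/2}}$. Let $Y_N(\varphi)=\Tr\varphi(W)-\Tr\varphi(W')$, where $W'$ is an independent copy of $W$.

The set $\Sigma_N$ of all possible eigenvalues of $W$ is finite. Points have zero $H^{1/2}$ capacity: there are continuous functions with values in $[0,1]$, equal to $1$ at a given point, whose support and $H^{1/2}$ norm are arbitrarily small. Adding such functions with disjoint supports, we find $\varphi_N$ with $\|\varphi_N\|_{\mathcal X}\le2$ and $\varphi_N=\one_{[0,\infty)}$ on $\Sigma_N$.

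By Theorem~\ref{thm:BV}(ii) and (iii), $Y_N(\varphi_N)/\sqrt{\log N}$ has a nondegenerate Gaussian limit. So \eqref{eq:Baire} fails, and $Y_N(\varphi)$ is not tight for some $\varphi\in\mathcal X$. Then $\Tr\varphi(W)-a_N$ is not tight for any $a_N$. \qed

\appendix

\section{Proof of Lemma \ref{lem:expand}}\label{app:A}

We drop the index $k$ where possible and write $e=e_k(z_k)$. Since $\Tr|R|^2=\im\Tr R/\eta$ and $\eta+\im m=y$,
\begin{equation}\label{eq:Ward}
1+\frac1N\Tr|R|^2=\frac{y+\im e}\eta\le\frac{1+\Lambda}s .
\end{equation}
By \eqref{eq:clock}, $d\le q\le1/K\le1/2$. The quantities $q$, $\Lambda$ and $(1+\Lambda)^2K^{-1/4}$ are all $O(\Theta)$.

\subsection{Moments}

Write $\xi=\xi^{\rm o}+\xi^{\rm d}+\xi^{\rm r}$, where
\begin{gather*}
\xi^{\rm o}=\frac gN\sum_{i\ne j}\bar A_{ik}R_{ij}A_{jk},\qquad
\xi^{\rm d}=\frac gN\sum_{j<k}(|A_{jk}|^2-1)g_j-\frac{gA_{kk}}{\sqrt N},\\
\xi^{\rm r}=\frac gN\sum_{j<k}(|A_{jk}|^2-1)(R_{jj}-g_j).
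\end{gather*}
Apply Burkholder's inequality twice to each of the sums over $i<j$ and $i>j$. Only fourth moments enter, and \eqref{eq:Ward} gives
\[
\E_{k-1}|\xi^{\rm o}|^4\le C\big(|g|^2N^{-2}\Tr|R|^2\big)^2\le Cq^2(1+\Lambda)^2.
\]
Also $\E_{k-1}|\xi^{\rm r}|^2\le CqU$.

The term $\xi^{\rm d}$ is a linear form in independent centered variables, and the squared moduli of its coefficients sum to at most $2d$. Truncate these variables at $K^{1/12}$ and recenter. This splits $\xi^{\rm d}$ into a part with fourth moment at most $CK^{1/3}d^2$ and a part with second moment at most $2d\varrho(K)$. Since $\phi(a+b)\le4a^3+2b^2$ for $a,b\ge0$,
\[
\E_{k-1}\phi(|\xi|)\le CK^{1/4}q^{3/2}(1+\Lambda)^{3/2}+CqU+Cd\varrho(K)\le C\big(q\Theta+d\varrho(K)\big).
\]
Summing over $k$ and using $\sum_kd_k\le1$ proves (i).

\subsection{Covariance}

Put $I=I_k(\omega,\omega')$. Its increment is $gg'/N$, which has modulus $\sqrt{dd'}$. We have
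\begin{equation}\label{eq:Ibound}
|I|\le1-\frac{s+s'}2,\qquad m-m'=I(\omega-\omega'),\qquad z-z'=(1-I)(\omega-\omega').
\end{equation}
A direct computation gives
\begin{equation}\label{eq:cov}
\E_{k-1}[\xi\xi']=\frac{gg'}N\Big[w_2+\frac2\beta\cdot\frac1N\Tr RR'+\frac\kappa N\sum_{j<k}R_{jj}R'_{jj}\Big].
\end{equation}
We compare the bracket with $\Psi'(I)=w_2+\frac2\beta\frac I{1-I}+\kappa I$.

First, we claim that
\begin{equation}\label{eq:two}
\Big|\frac1N\Tr RR'-\frac I{1-I}\Big|=\Big|\frac{e_k(z)-e_k(z')}{z-z'}\Big|\le C\,\frac{\Lambda+\Lambda'}{s+s'} .
\end{equation}
The equality is the resolvent identity, and the quotient is a derivative if $z=z'$. For the inequality, suppose first that $|\omega-\omega'|\ge(y+y')/4$, which always holds for points in opposite half-planes. Then \eqref{eq:Ibound} gives $|z-z'|\ge(s+s')(y+y')/8$, and the bound follows. Otherwise $y$ and $y'$ are comparable. By symmetry assume $\eta\ge\eta'$, so that $s+s'\le C\eta/y$. If $|z-z'|\ge\gamma\eta/2$, the quotient is at most $Cy(\Lambda+\Lambda')/\eta$. If $|z-z'|<\gamma\eta/2$, Cauchy's estimate bounds it by $Cy\Lambda/\eta$. This proves \eqref{eq:two}.

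Second, since $N^{-1}\sum_{j\le k}|g_j|^2\le1$, the Cauchy--Schwarz inequality gives
\[
\Big|\frac1N\sum_{j<k}R_{jj}R'_{jj}-I\Big|\le\sqrt{U/s}+\sqrt{U'/s'}+\sqrt{UU'/(ss')}+\sqrt{dd'}.
\]
Third, $|\Psi''|\le C(s+s')^{-2}$ on the segment from $I_{k-1}$ to $I_k$. Hence
\begin{equation}\label{eq:Riem}
\Psi(I_k)-\Psi(I_{k-1})=\frac{gg'}N\Psi'(I_k)+O(qq').
\end{equation}
Inserting these three estimates in \eqref{eq:cov} gives
\[
\big|\E_{k-1}[\xi\xi']-\Psi(I_k)+\Psi(I_{k-1})\big|\le C\Big(\frac{\sqrt{dd'}(\Lambda+\Lambda')}{s+s'}+\sqrt{qUd'}+\sqrt{q'U'd}+\sqrt{qUq'U'}+qq'\Big).
\]
By Cauchy--Schwarz, the sums over $k\le l$ of the last four terms are $O(\cS_l+\cS_l')$. For the first term, note that $s_k/K_k=s_l/K_l\le s_l$ and $s_k\ge s_l$. Therefore
\[
\sum_{k\le l}\frac{\sqrt{d_kd_k'}\,\Lambda_k}{s_k+s_k'}\le\Big(\sum_{k\le l}q_kK_k\Lambda_k^2\Big)^{1/2}\Big(s_l\sum_{k\le l}\frac{s'_{k-1}-s'_k}{(s_l+s_k')^2}\Big)^{1/2}\le C\cR_l^{1/2}.
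\]
In the last step we compared the second sum with $\int_0^\infty(s_l+t)^{-2}\dd t$, using $s'_{k-1}\le2s_k'$. The term with $\Lambda'$ is symmetric. This proves (ii).

\subsection{Mean}

The Schur complement
\[
S=v_k+N^{-1/2}A_{kk}-z_k-N^{-1}a_k^*Ra_k
\]
has negative imaginary part, and
\[
\Tr\log(W^{[k]}-z_k)-\Tr\log(W^{[k-1]}-z_k)=\log S.
\]
The branches agree because both sides are holomorphic in the spectral parameter and their difference vanishes at $\ii\infty$. Moreover, $gS=1-\zeta$ with $\zeta=\xi+ge$, and $\log S-\log(v_k-\omega)=\log(1-\zeta)$.

Next, $z_{k-1}=z_k+g/N$ and $\|gR/N\|\le1/K$. By \eqref{eq:Ward},
\begin{align*}
\Tr\log(W^{[k-1]}-z_k)-\Tr\log(W^{[k-1]}-z_{k-1})&=-\Tr\log\Big(1-\frac gNR\Big)\\
&=g(m_k+e)+\frac{g^2}{2N^2}\Tr R^2+O(q\Theta).
\end{align*}
Finally, $\frac N2(m_k^2-m_{k-1}^2)=gm_k-g^2/(2N)$. Putting $\theta_k=\im[\log(1-\zeta)+\zeta]$, we obtain
\begin{equation}\label{eq:step}
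h_k-h_{k-1}=-\im\xi+\theta_k+\im\Big[\frac{g^2}{2N}\Big(1+\frac1N\Tr R^2\Big)\Big]+O(q\Theta).
\end{equation}

We now estimate $\theta_k$. For $|\zeta|\le1/2$ use Taylor's formula, and otherwise use $|\im\log(1-\zeta)|\le\pi$. This gives
\[
\theta_k^2+\big|\theta_k+\tfrac12\im\zeta^2\big|\le C\phi(|\zeta|)\le C\phi(|\xi|)+C|ge|^2 .
\]
By \eqref{eq:clock}, $|ge|^2\le qK\Lambda^2\le q\Theta$. Define
\[
M_l=\sum_{k\le l}(\theta_k-\E_{k-1}\theta_k).
\]
Then $\langle M\rangle_l\le C\cS_l$ by (i). The difference $M_k-M_{k-1}-\im\xi_k$ is the conditionally centered version of $\im\log(1-\zeta)$, so its modulus is at most $2\pi$.

Write $J_l=I_l(\omega,\omega)$. Since $\E_{k-1}\zeta^2=\E_{k-1}\xi^2+(ge)^2$, parts (i) and (ii) give
\[
\sum_{k\le l}\E_{k-1}\theta_k=-\tfrac12\im\Psi(J_l)+O(\cS_l).
\]
By \eqref{eq:two} with $\omega'=\omega$, and the analogue of \eqref{eq:Riem} for $-\log(1-t)$,
\[
\sum_{k\le l}\frac{g_k^2}{2N}\Big(1+\frac1N\Tr R_k^2\Big)=-\tfrac12\log(1-J_l)+O(\cR_l).
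\]
Summing \eqref{eq:step} over $k$ proves (iii). \qed

\section{Proof of Lemma \ref{lem:diag}}\label{app:B}

We again drop the index $k$. The bound $U\le2(1+\Lambda)$ follows from \eqref{eq:Ward}. Put $\lambda=K^{-1/4}\le1/6$ and $\mathcal G=\{\Lambda\le\lambda\}$. Since $U\le4$ on $\mathcal G$, it suffices to show that $\E[U\one_{\mathcal G}]\le C\lambda$.

For $j<k$, let $R^{(j)}$ be the resolvent at $z_k$ of $W^{[k-1]}$ with row and column $j$ deleted. The Schur complement formula gives
\[
R_{jj}=\frac1{v_j-\omega-e^{(j)}-Z_j},\qquad e^{(j)}=\frac1N\Tr R^{(j)}-m_k .
\]
Conditionally on this minor, $Z_j$ is centered and has variance at most $CN^{-1}(1+N^{-1}\Tr|R^{(j)}|^2)$.

On $\mathcal G$, the interlacing bound gives $|e^{(j)}|\le\lambda y+y/K\le2\lambda y$. The event $\{|e^{(j)}|\le2\lambda y\}$ depends only on the minor. On it, the conditional variance of $Z_j$ is at most $C/(Ns)=Cy^2/K$, as in \eqref{eq:Ward}. Call $j$ \emph{bad} if $|Z_j|>\lambda y$, and \emph{good} otherwise. By Chebyshev's inequality,
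\[
\PP(\mathcal G\cap\{j\text{ is bad}\})\le C\lambda^2 .
\]

Work on $\mathcal G$. If $j$ is good, Lemma~\ref{lem:Herglotz}(i) gives $|R_{jj}-g_j|\le6\lambda\im g_j$. So the good indices contribute at most $36\lambda^2$ to $U$.

For bad $j$, we use $\eta|R_{jj}|^2\le\im R_{jj}$ and $y|g_j|^2=\im g_j$. These give
\[
s|R_{jj}-g_j|^2\le\frac2y(\im R_{jj}+\im g_j).
\]
The sum of $\im R_{jj}$ over the bad indices is found by subtracting the good ones from the trace. Since $\im m_k\le y$,
\[
\frac1N\sum_{j\text{ bad}}\im R_{jj}\le\im m_k+\lambda y-\frac{1-6\lambda}N\sum_{j\text{ good}}\im g_j\le\frac1N\sum_{j\text{ bad}}\im g_j+\frac{\im g_k}N+7\lambda y .
\]
Here $\im g_k/N\le y/K$. Therefore, on $\mathcal G$,
\[
U\le C\lambda+4\sum_{j\text{ bad}}d_j .
\]
Taking expectations and using $\sum_{j<k}d_j\le1$ completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{BY} Z. D. Bai and J. Yao, On the convergence of the spectral empirical process of Wigner matrices, \emph{Bernoulli} 11 (2005).

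\bibitem{BGM} F. Benaych-Georges and A. Maltsev, Fluctuations of linear statistics of half-heavy-tailed random matrices, \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{Bi} P. Biane, On the free convolution with a semi-circular distribution, \emph{Indiana Univ. Math. J.} 46 (1997).

\bibitem{Bil} P. Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{BM} P. Bourgade and K. Mody, Gaussian fluctuations of the determinant of Wigner matrices, arXiv:1811.06815.

\bibitem{CMS} C. Cacciapuoti, A. Maltsev and B. Schlein, Bounds for the Stieltjes transform and the density of states of Wigner matrices, \emph{Probab. Theory Related Fields} 163 (2015).

\bibitem{DF} S. Dallaporta and M. F\'evrier, Fluctuations of linear spectral statistics of deformed Wigner matrices, arXiv:1903.11324.

\bibitem{GT} F. G\"otze and A. Tikhomirov, Optimal bounds for convergence of expected spectral distributions to the semi-circular law for the $4+\epsilon$ moment ensemble, arXiv:1511.03692.

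\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{HL} J. Huang and B. Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, \emph{Probab. Theory Related Fields} 175 (2019).

\bibitem{JL} H. C. Ji and J. O. Lee, Gaussian fluctuations for linear spectral statistics of deformed Wigner matrices, arXiv:1712.00931.

\bibitem{Jo} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998).

\bibitem{Ko} P. Kopel, Regularity conditions for convergence of linear statistics of GUE, preprint, 2015.

\bibitem{LS1} B. Landon and P. Sosoe, Applications of mesoscopic CLTs in random matrix theory, arXiv:1811.05915.

\bibitem{LS2} B. Landon and P. Sosoe, Almost-optimal bulk regularity conditions in the CLT for Wigner matrices, arXiv:2204.03419.

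\bibitem{LSX} Y. Li, K. Schnelli and Y. Xu, Central limit theorem for mesoscopic eigenvalue statistics of deformed Wigner matrices and sample covariance matrices, arXiv:1909.12821.

\bibitem{LP} A. Lytova and L. Pastur, Central limit theorem for linear eigenvalue statistics of random matrices with independent entries, \emph{Ann. Probab.} 37 (2009).

\bibitem{Pa} L. A. Pastur, On the spectrum of random matrices, \emph{Theoret. and Math. Phys.} 10 (1972).

\bibitem{Sh} M. Shcherbina, Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices, arXiv:1101.3249.

\bibitem{vSW} P. von Soosten and S. Warzel, Random characteristics for Wigner matrices, arXiv:1906.10677.

\bibitem{SW} P. Sosoe and P. Wong, Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices, arXiv:1210.5666.

\bibitem{TV} T. Tao and V. Vu, A central limit theorem for the determinant of a Wigner matrix, arXiv:1111.6300.

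\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\bibitem{Zh} A. Zhang, Almost-optimal bulk regularity conditions in the CLT for G$\beta$E, arXiv:2610.24211.

\end{thebibliography}

\end{document}
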